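\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\UU}{\textup{U}}
\newcommand{\LL}{\textup{L}}
\newcommand{\dd}{\,\textup{d}}

\begin{document}

\title[Improved log-convexity of Gowers norms]{A short proof of the improved log-convexity of Gowers norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26D15; Secondary 11B30, 43A70}
\keywords{Gowers norm, log-convexity, autocorrelation, explicit constant}

\begin{abstract}
Kova\v{c} and Rogers proved that the log-convexity inequality for Gowers norms holds with a constant $1-\varepsilon_d<1$ on locally compact abelian groups without compact open subgroups, as Bennett and Tao had conjectured for the real line. We give a short, self-contained proof from the Cauchy--Schwarz and H\"older inequalities, with no analysis of near-extremisers. It yields the explicit value $\varepsilon_d=2^{-d-10}$, which is optimal up to an absolute constant factor.
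\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Gowers norms and log-convexity}

Let $(G,+)$ be a second-countable locally compact abelian group with a fixed Haar measure. For a measurable function $f\colon G\to[0,\infty)$, put $\Delta_hf(x):=f(x)f(x+h)$. The uniformity norms, which originate in the work of Gowers \cite{Gowers} on arithmetic progressions, are given for $d\geq1$ by
\[ \|f\|_{\UU^d(G)} := \Bigl(\int_{G^{d+1}}\Delta_{h_1}\cdots\Delta_{h_d}f(x)\dd x\dd h_1\cdots\dd h_d\Bigr)^{1/2^d}. \]

Following discrete results of Shkredov \cite[Prop.\,35]{Shkredov} and Manners \cite[Prop.\,2.1]{Manners}, Bennett and Tao \cite[Cor.\,2.4]{BT} proved that, for $d\geq2$,
\begin{equation}\label{eq:BT}
\|f\|_{\UU^d(G)} \leq \|f\|_{\UU^{d-1}(G)}^{\theta(d)}\|f\|_{\UU^{d+1}(G)}^{1-\theta(d)}, \quad\text{where } \theta(d):=\frac{d}{3d-2}.
\end{equation}
Indicator functions of compact open subgroups give equality. Bennett and Tao conjectured that on $\R$ the right-hand side can be multiplied by a constant smaller than $1$. Kova\v{c} and Rogers \cite[Thm.\,1.1]{KR} proved this for every $G$ without a compact open subgroup, with an unspecified constant $1-\varepsilon_d$ depending only on $d$. We reprove their theorem in the following explicit form.

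\begin{theorem}\label{thm:main}
Suppose that $G$ has no compact open subgroup. Let $d\geq2$ be an integer and put $\varepsilon_d:=2^{-d-10}$. Then every measurable $f\colon G\to[0,\infty)$ satisfies
\begin{equation}\label{eq:main}
\|f\|_{\UU^d(G)} \leq (1-\varepsilon_d)\|f\|_{\UU^{d-1}(G)}^{\theta(d)}\|f\|_{\UU^{d+1}(G)}^{1-\theta(d)}.
\end{equation}
\end{theorem}

The dependence on $d$ is of the right order, since \eqref{eq:main} fails on $\R$ for any $\varepsilon_d>2^{-d-1}$; see Section~\ref{sec:real}.

The proof in \cite[Secs.\,5--6]{KR} studies a hypothetical near-extremiser of \eqref{eq:BT}. Stability theorems for the H\"older and Loomis--Whitney inequalities show that its multiple autocorrelations are close to indicator functions of product sets. A suitable slice then produces a set that is almost closed under addition, which is ruled out by Fournier's improvement of Young's inequality \cite{Fournier}. Kova\v{c} and Rogers also report a solution of the case $d=2$, found by ChatGPT, based on the Kullback--Leibler divergence and Pinsker's inequality; we know that solution only from their description. The proof below needs none of these tools, nor does it use \eqref{eq:BT}.

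\subsection{Three moments of the autocorrelation}

In every degree, our gain comes from one estimate for the ordinary autocorrelation
\begin{equation}\label{eq:r}
r(h):=\int_G f(x)f(x+h)\dd x.
\end{equation}

\begin{theorem}\label{thm:moments}
Suppose that $G$ has no compact open subgroup. Then, for every measurable $f\colon G\to[0,\infty)$,
\begin{equation}\label{eq:moments}
\Bigl(\int_G r^2\Bigr)^2 \leq \kappa\Bigl(\int_G r\Bigr)\Bigl(\int_G r^3\Bigr), \quad\text{where } \kappa:=\frac{255}{256}.
\end{equation}
\end{theorem}

The idea is that $\int_G r^3$ is the squared $\LL^2$ norm of the triple correlation of $f$, which is invariant under $(h,k)\mapsto(-h,k-h)$. Testing the triple correlation against $r(h)r(k)$ gives \eqref{eq:moments} with constant $1$. The test function lacks this invariance, so symmetrising it reduces its norm without changing the inner product. One application of H\"older's inequality turns \eqref{eq:moments} into the case $d=2$ of Theorem~\ref{thm:main}, and another one passes from degree $d-1$ to degree~$d$.

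Although we prove everything that we use, several ingredients have earlier sources. The formula for $\int_G r^3$, and its use in combination with the Cauchy--Schwarz inequality, are standard in the theory of higher energies of Schoen and Shkredov \cite[Secs.\,2--3]{SS}; see also \cite[Sec.\,3]{Shkredov}. Lemma~\ref{lem:shift} is a version of the familiar argument that builds a subgroup out of almost periods, in the tradition of Fournier \cite{Fournier}. Lemma~\ref{lem:third}, which bounds $\int_G r^3$ by Gowers norms, appears in \cite[proof of Lemma~6.3]{KR} as a case of the reverse adjoint Loomis--Whitney inequality from \cite{BT}. The observation that the case $d=2$ of \eqref{eq:BT} factors through $\int_G r^3$ is also from \cite[Sec.\,6]{KR}. Finally, our induction uses the subadditivity of entropy in the guise of H\"older's inequality, and in this respect it is related to the proofs of \eqref{eq:BT} in \cite{Manners,BT}. What appears to be new is Theorem~\ref{thm:moments}, with its proof by symmetrisation, and the reduction of all degrees to $d=2$.

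\subsection{Outline of the article}

Section~\ref{sec:basic} records two consequences of Tonelli's theorem. Theorem~\ref{thm:moments} is proved in Section~\ref{sec:moments} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:real}, which is not needed for either proof, discusses the size of the constant on the real line.

\subsection{Notation}

Integrals over $G$ and its powers are taken with respect to the Haar measure and its products, and $\langle\cdot,\cdot\rangle$ is the inner product of $\LL^2(G^2)$. For $j\geq1$ we write
\[ R_jf(h_1,\ldots,h_j):=\int_G\Delta_{h_1}\cdots\Delta_{h_j}f(x)\dd x, \qquad P_j(f):=\int_{G^j}R_jf=\|f\|_{\UU^j(G)}^{2^j}, \]
so that $r=R_1f$. The class of bounded, compactly supported Borel functions $G\to[0,\infty)$ is denoted by $\cF$.

\section{Basic identities and reductions}\label{sec:basic}

The operators $\Delta_h$ commute, so $R_jf$ is symmetric in its $j$ variables. Tonelli's theorem gives $\int_{G^2}\Delta_tg(x)\dd x\dd t=(\int_Gg)^2$ for every $g\geq0$. Consequently, $P_1(f)=(\int_Gf)^2$ and
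\begin{equation}\label{eq:square}
\int_G R_{j+1}f(h,t)\dd t=R_jf(h)^2, \qquad P_{j+1}(f)=\int_{G^j}(R_jf)^2,
\end{equation}
where $h\in G^j$ and $t\in G$. Integrating in $h$ first, we obtain instead
\begin{equation}\label{eq:slice}
\int_{G^j}R_{j+1}f(h,t)\dd h=P_j(\Delta_tf), \qquad P_{j+1}(f)=\int_GP_j(\Delta_tf)\dd t.
\end{equation}
By \eqref{eq:square}, either all the numbers $P_j(f)$ vanish or none of them does, so the product $0\cdot\infty$ never occurs in \eqref{eq:main}.

It suffices to prove both theorems for $f\in\cF$. Indeed, we can modify $f$ on a null set to make it Borel, apply the estimates to $\min\{f,n\}\mathbf{1}_{K_n}$ with compact sets $K_n$ increasing to $G$, and use monotone convergence. If $f\in\cF$, then $\Delta_tf\in\cF$ for every $t$, each $R_jf$ is bounded and compactly supported, and each $P_j(f)$ is finite.

\section{The moment inequality}\label{sec:moments}

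The hypothesis on $G$ enters only through the following lemma.

\begin{lemma}\label{lem:shift}
Suppose that $G$ has no compact open subgroup, and let $v\in\cF$ satisfy $\|v\|_{\LL^2(G)}=1$. Then
\[ \int_{G^2}v(h)^2\bigl(v(k)-v(k-h)\bigr)^2\dd k\dd h\geq\frac1{64}. \]
\end{lemma}

\begin{proof}
Put $\psi(h):=\|v-v(\cdot-h)\|_{\LL^2(G)}$, so that the claim is $\|\psi v\|_{\LL^2(G)}\geq1/8$. The function $\psi$ is continuous, even and subadditive. It vanishes at $0$ and equals $\sqrt2$ outside the compact set $\operatorname{supp}v-\operatorname{supp}v$. Hence $H:=\{\psi<1/2\}$ is a symmetric, relatively compact, open neighbourhood of $0$. If it were closed under addition, then it would be an open subgroup, hence closed, hence compact. Therefore there is some $s\in(H+H)\setminus H$, and it satisfies $1/2\leq\psi(s)<1$. In particular,
\[ \int_Gv(k)v(k-s)\dd k=1-\frac{\psi(s)^2}{2}\geq\frac12. \]
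Since $1/2\leq\psi(s)\leq\psi(k)+\psi(k-s)$ for every $k$, the Cauchy--Schwarz inequality gives
\[ \frac14\leq\int_G\bigl(\psi(k)+\psi(k-s)\bigr)v(k)v(k-s)\dd k\leq2\|\psi v\|_{\LL^2(G)}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
We may assume that $f\in\cF$ and $\int_Gf>0$. Consider the triple correlation
\[ T(h,k):=\int_Gf(x)f(x+h)f(x+k)\dd x. \]
Expanding the square and integrating in $h$ and $k$ first, we find that
\begin{equation}\label{eq:Tnorm}
\|T\|_{\LL^2(G^2)}^2=\int_{G^2}f(x)f(y)r(y-x)^2\dd x\dd y=\int_Gr^3.
\end{equation}
Put $v:=r/\|r\|_{\LL^2(G)}$ and define two unit vectors in $\LL^2(G^2)$ by
\[ V(h,k):=v(h)v(k), \qquad W(h,k):=v(h)v(k-h). \]
With $u(x):=\int_Gf(x+h)v(h)\dd h$, we have $\int_Gfu=\int_Grv=\|r\|_{\LL^2(G)}$ and $\int_Gfu^2=\langle T,V\rangle$. Thus, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lower}
\int_Gr^2=\Bigl(\int_Gfu\Bigr)^2\leq\Bigl(\int_Gf\Bigr)\Bigl(\int_Gfu^2\Bigr)=\Bigl(\int_Gr\Bigr)^{1/2}\langle T,V\rangle.
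\end{equation}

The map $(h,k)\mapsto(-h,k-h)$ preserves the measure on $G^2$. It leaves $T$ unchanged, as one sees by replacing $x$ with $x+h$ in the integral defining $T(-h,k-h)$. It also transforms $V$ into $W$, because $r$ is even. Hence $\langle T,V\rangle=\langle T,W\rangle$. Moreover, Lemma~\ref{lem:shift} says that $\|V-W\|_{\LL^2(G^2)}^2\geq1/64$. The Cauchy--Schwarz inequality, the parallelogram law and \eqref{eq:Tnorm} now give
\begin{equation}\label{eq:upper}
\langle T,V\rangle^2=\Bigl\langle T,\frac{V+W}{2}\Bigr\rangle^2
\leq\Bigl(1-\frac14\|V-W\|_{\LL^2(G^2)}^2\Bigr)\int_Gr^3\leq\kappa\int_Gr^3.
\end{equation}
Squaring \eqref{eq:lower} and inserting \eqref{eq:upper} proves \eqref{eq:moments}.
\end{proof}

\section{Improved log-convexity in every degree}\label{sec:main}

We will prove by induction on $d\geq2$ that
\begin{equation}\label{eq:goal}
P_d(f)^{3d-2}\leq\kappa^d\,P_{d-1}(f)^{2d}\,P_{d+1}(f)^{d-1} \quad\text{for every } f\in\cF.
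\end{equation}
The two lemmas of this section hold for every $G$. The first one connects Theorem~\ref{thm:moments} to the base case.

\begin{lemma}[cf.\ {\cite[Sec.\,6]{KR}}]\label{lem:third}
Every $f\in\cF$ satisfies
\[ \Bigl(\int_Gr^3\Bigr)^2\leq P_1(f)^2P_3(f). \]
\end{lemma}

\begin{proof}
By \eqref{eq:square}, both marginals of $F:=R_2f$ equal $r^2$, and $\int_{G^2}F^2=P_3(f)$. In particular, $F$ vanishes almost everywhere outside $\Omega:=\{(h,k):r(k)>0\}$. H\"older's inequality gives
\begin{align*}
\int_Gr^3 & =\int_\Omega F(h,k)r(h)\dd h\dd k \\
& =\int_\Omega\bigl(F(h,k)^2\bigr)^{1/3}\Bigl(\frac{F(h,k)}{r(k)}\Bigr)^{1/3}\bigl(r(h)^3r(k)\bigr)^{1/3}\dd h\dd k \\
& \leq P_3(f)^{1/3}\,P_1(f)^{1/3}\Bigl(P_1(f)\int_Gr^3\Bigr)^{1/3}.
\end{align*}
Since $\int_Gr^3$ is finite, the claim follows on cubing.
\end{proof}

The second lemma is the induction step. We use H\"older's inequality in the following form: for positive integrable random variables $Y_1,\ldots,Y_n$ and positive numbers $C,c_1,\ldots,c_n$,
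\begin{equation}\label{eq:Holder}
1\leq C\prod_{j=1}^nY_j^{c_j}\ \text{ almost surely} \quad\Longrightarrow\quad 1\leq C\prod_{j=1}^n(\E Y_j)^{c_j}.
\end{equation}
To reduce this to the usual form, raise the hypothesis to the power $1/(c_1+\cdots+c_n)$ and take expectations.

\begin{lemma}\label{lem:step}
Let $d\geq3$. If \eqref{eq:goal} holds in degree $d-1$, then it holds in degree $d$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:goal} are homogeneous of degree $(3d-2)2^d$ in $f$, and there is nothing to prove if $P_d(f)=0$, so we normalise $P_d(f)=1$. For $t\in G$ put
\[ a(t):=P_{d-2}(\Delta_tf), \qquad m(t):=P_{d-1}(\Delta_tf), \qquad b(t):=P_d(\Delta_tf). \]
By \eqref{eq:slice}, these functions have integrals $P_{d-1}(f)$, $1$ and $P_{d+1}(f)$, respectively. The hypothesis, applied to $\Delta_tf$, reads $m^{3d-5}\leq\kappa^{d-1}a^{2d-2}b^{d-2}$. Thus, wherever $m(t)>0$,
\begin{equation}\label{eq:pointwise}
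1\leq\kappa^{d-1}\Bigl(\frac{a(t)}{m(t)}\Bigr)^{2d-2}\Bigl(\frac{b(t)}{m(t)}\Bigr)^{d-2}m(t).
\end{equation}

Choose $h=(h_1,\ldots,h_d)\in G^d$ at random with probability density $F:=R_df$. By \eqref{eq:slice} and the symmetry of $F$, each $h_i$ has density $m$. Almost surely, $F(h)$ and all the $m(h_i)$ are positive, and multiplying \eqref{eq:pointwise} over $t=h_1,\ldots,h_d$ gives
\[ 1\leq\kappa^{d(d-1)}\biggl(\prod_{i=1}^d\Bigl(\frac{a(h_i)}{m(h_i)}\Bigr)^{2d-2}\Bigl(\frac{b(h_i)}{m(h_i)}\Bigr)^{d-2}\biggr)\cdot\frac{m(h_1)\cdots m(h_d)}{F(h)}\cdot F(h). \]
Each denominator is the relevant density, so
\[ \E\frac{a(h_i)}{m(h_i)}\leq P_{d-1}(f), \qquad \E\frac{b(h_i)}{m(h_i)}\leq P_{d+1}(f), \qquad \E\frac{m(h_1)\cdots m(h_d)}{F(h)}\leq1, \]
while $\E F(h)=\int_{G^d}F^2=P_{d+1}(f)$ by \eqref{eq:square}. Therefore \eqref{eq:Holder} yields
\[ 1\leq\kappa^{d(d-1)}P_{d-1}(f)^{2d(d-1)}P_{d+1}(f)^{d(d-2)+1}
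=\Bigl(\kappa^dP_{d-1}(f)^{2d}P_{d+1}(f)^{d-1}\Bigr)^{d-1}, \]
which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\cF$. Since $P_1(f)=\int_Gr$ and $P_2(f)=\int_Gr^2$, Theorem~\ref{thm:moments} and Lemma~\ref{lem:third} give
\[ P_2(f)^4\leq\kappa^2P_1(f)^2\Bigl(\int_Gr^3\Bigr)^2\leq\kappa^2P_1(f)^4P_3(f). \]
This is \eqref{eq:goal} for $d=2$, and Lemma~\ref{lem:step} extends it to every $d\geq2$. Taking the root of order $(3d-2)2^d$, we obtain
\begin{equation}\label{eq:final}
\|f\|_{\UU^d(G)}\leq\kappa^{\theta(d)/2^d}\|f\|_{\UU^{d-1}(G)}^{\theta(d)}\|f\|_{\UU^{d+1}(G)}^{1-\theta(d)}.
\end{equation}
Finally, $\kappa=1-2^{-8}$ and $1/3<\theta(d)\leq1/2$, so Bernoulli's inequality shows that
\[ \kappa^{\theta(d)/2^d}\leq1-2^{-d-8}\theta(d)\leq1-2^{-d-10}. \qedhere \]
\end{proof}

\section{The constant on the real line}\label{sec:real}

\subsection{The order $2^{-d}$ is optimal}

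As in \cite[Sec.\,1.1]{KR}, we test \eqref{eq:main} on $f=\mathbf{1}_{[0,1]}$. Here $R_jf(h)=\max\{1-|h_1|-\cdots-|h_j|,0\}$ and $P_j(f)=2^j/(j+1)!$, so that
\[ \frac{P_d(f)^{3d-2}}{P_{d-1}(f)^{2d}P_{d+1}(f)^{d-1}}
=\frac{2\,d!\,(d+2)^{d-1}}{(d+1)^{2d-1}}
\geq\frac{d!}{(d+1)^d}=\prod_{j=1}^d\Bigl(1+\frac1j\Bigr)^{-j}\geq e^{-d}. \]
Hence any constant that is admissible in \eqref{eq:main} for $G=\R$ is at least $e^{-\theta(d)/2^d}\geq1-2^{-d-1}$.

\subsection{A shortcut using the order of $\R$}

In the original setting of Bennett and Tao, even Lemma~\ref{lem:shift} can be avoided. Keep the notation from the proof of Theorem~\ref{thm:moments} and let $S:=\{(h,k)\in\R^2:hk<0\}$. Since $v$ is even, $\int_SV^2=1/2$. On the other hand, the substitution $y=x+h$, $z=x+k$ gives
\[ \int_ST^2=\int_{\{(y-x)(z-x)<0\}}f(x)f(y)f(z)\Bigl(\int_\R f(x+t)f(y+t)f(z+t)\dd t\Bigr)\dd x\dd y\dd z. \]
The integrand is symmetric in $x,y,z$, and exactly one of three distinct real numbers lies between the other two. Thus $\int_ST^2=\frac13\int_{\R^2}T^2$. Applying the Cauchy--Schwarz inequality separately on $S$ and on its complement, we obtain
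\[ \langle T,V\rangle^2\leq\Bigl(\sqrt{\tfrac13\cdot\tfrac12}+\sqrt{\tfrac23\cdot\tfrac12}\Bigr)^2\int_\R r^3=\frac{3+2\sqrt2}{6}\int_\R r^3 \]
in place of \eqref{eq:upper}. The derivation of \eqref{eq:final} did not depend on the value of $\kappa$, so on $\R$ that estimate holds with $\kappa=(3+2\sqrt2)/6<34/35$. In particular, every measurable $f\colon\R\to[0,\infty)$ satisfies
\[ \|f\|_{\UU^2(\R)}\leq\Bigl(1-\frac1{280}\Bigr)\|f\|_{\UU^1(\R)}^{1/2}\|f\|_{\UU^3(\R)}^{1/2}. \]

\section*{Declaration of AI usage}

This article, including its proofs, was written by Claude, an AI system made by Anthropic.

\begin{thebibliography}{9}

\bibitem{BT}
J.~Bennett and T.~Tao, \emph{Adjoint Brascamp--Lieb inequalities}, Proc. Lond. Math. Soc. (3) \textbf{129} (2024). arXiv:2306.16558.

\bibitem{Fournier}
J.~J.~F. Fournier, \emph{Sharpness in Young's inequality for convolution}, Pacific J. Math. \textbf{72} (1977), 383--397.

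\bibitem{Gowers}
W.~T. Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem{KR}
V.~Kova\v{c} and K.~M. Rogers, \emph{Estimates for $\LL^p$ variants of Gowers norms}, preprint (2026). arXiv:2609.08916.

\bibitem{Manners}
F.~Manners, \emph{Finding a low-dimensional piece of a set of integers}, Int. Math. Res. Not. IMRN (2017). arXiv:1512.06272.

\bibitem{SS}
T.~Schoen and I.~D. Shkredov, \emph{Higher moments of convolutions}, J. Number Theory \textbf{133} (2013), 1693--1737. arXiv:1110.2986.

\bibitem{Shkredov}
I.~D. Shkredov, \emph{Energies and structure of additive sets}, Electron. J. Combin. \textbf{21} (2014). arXiv:1405.3132.

\end{thebibliography}

\end{document}
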